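\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\zin}{z_{\mathrm{in}}}
\newcommand{\zout}{z_{\mathrm{out}}}
\DeclareMathOperator{\diag}{diag}
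\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}

\title{An elementary proof of the Riesz basis theorem\\ for port-Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Jacob, Kaiser and Zwart states that a linear port-Hamiltonian
system on an interval has the Riesz basis property if and only if its operator
generates a strongly continuous group. A short, self-contained proof is given,
based on an energy estimate and the theorems of Montel and Plancherel. The
statement needs one correction: nearby eigenvalues must be grouped into blocks
of bounded size. An example with two transport equations shows that the theorem
is false without grouping, and the cases in which grouping can be avoided are
characterized. All other assertions of the theorem are proved as stated.
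\end{abstract}

\section{Introduction}

A Riesz basis of eigenvectors splits a linear evolution equation into
finite-dimensional pieces, so that properties such as stability can be decided
mode by mode. The underlying notion goes back to the spectral operators of
Dunford and Schwartz \cite{DS71}, and it is used in systems theory under the
name Riesz spectral operator \cite{CZ95}.

This article concerns first order port-Hamiltonian systems on an interval
\cite{JZ12}. Jacob, Kaiser and Zwart \cite[Theorem 2.8]{JKZ21} state that the
generator of such a system is a discrete Riesz spectral operator exactly when it
generates a $C_0$-group, and that this can be read off from two matrices. They
obtain completeness of the generalized eigenvectors from exact controllability,
and the distribution of the eigenvalues from admissibility and Levin's theorem
on sine-type functions. The basis property then comes from a theorem of Zwart
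\cite{Zw10}, which rests on the $H^\infty$-calculus and Carleson interpolation.
A Lyapunov equation controls the nilpotent part, and the converse uses the
Hautus test. We give a proof that needs none of these tools.

One point in the statement has to be corrected. The definition in \cite{JKZ21}
asks that the spectral subspaces of the \emph{individual} eigenvalues form a
Riesz basis. In this form the property does not follow from the group property,
as Example~\ref{ex} shows. The source of the discrepancy is
\cite[Proposition 3.5]{JKZ21}: it invokes \cite[Theorem 1.6]{Zw10}, which yields
a basis only after nearby eigenvalues have been grouped. We prove the theorem
with such groups, traditionally called parentheses, and we determine exactly
when they can be omitted.

Apart from \cite{JKZ21}, the closest earlier work is that of Lunyov and Malamud
\cite{LM21}; see also Shkalikov \cite{Sh21}. By means of transformation
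operators they obtain a Riesz basis with parentheses for first order systems
with integrable potentials and boundary conditions that are regular in the sense
of Birkhoff and Langer \cite{BL23}. They assume that any two wave speeds are
identical or uniformly separated, which is not required here. Abstract basis
criteria for semigroups and groups are due to Xu and Yung \cite{XY05} and Zwart
\cite{Zw10}. For the necessity of regularity in the case of scalar differential
operators, see Minkin \cite{Mi04}.

Our proof runs as follows. An energy estimate bounds the characteristic
determinant from below on a vertical line. Montel's theorem then gives a uniform
resolvent bound on a sequence of almost equidistant horizontal lines, and by
Plancherel's theorem the spectral subspaces between consecutive lines form a
Riesz basis. For the converse, a singular boundary matrix would force of the
order of $r^2$ eigenvalues into the disc of radius $r$, whereas an inequality of
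Poincar\'e type allows only of the order of $r$. The same inequality bounds the
size of the groups.

Several ingredients are borrowed. The diagonal form is that of
\cite[Chapter 13]{JZ12}, and the matrix criterion for generation, which we
reprove on the way, is \cite[Theorem 1.5]{JMZ15}. Bounds for the determinant on
vertical lines, and the use of a large resolvent to detect a singular boundary
matrix, appear in \cite{JKZ21}. Weighted energies are standard for hyperbolic
systems \cite{BC16}, as are normal families of translates for sine-type
functions \cite{Le96}. Integrating the resolvent between clusters of eigenvalues
is a classical method, see \cite{BL23,Sh16}, and the Plancherel estimate for the
resolvent is familiar from the Gearhart--Pr\"uss theorem
\cite[Section V.1]{EN00}.

\medskip\noindent
{\bf Notation:} $X$ is a complex separable Hilbert space, $|\cdot|$ is the
Euclidean norm, and $H^1:=H^1((0,1);\C^d)$. For an operator $A$ we write
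$\sigma(A)$, $\sigma_p(A)$ and $\rho(A)$ for its spectrum, point spectrum and
resolvent set, and we put $R(s):=(s-A)^{-1}$ and $s(A):=\sup\Re\sigma(A)$. If
$A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$, its growth bound is
$\omega_0(A)$. A sequence $(\mu_k)$ has a \emph{uniform gap} if
$\inf_{k\ne l}|\mu_k-\mu_l|>0$. The letter $C$ denotes positive constants which
may change from line to line. They do not depend on the index $n$, the spectral
parameter $s$ or the vectors being estimated. Numbered references to
\cite{JKZ21} follow the arXiv version.

\section{Main Result}

Let $A$ have compact resolvent. For a finite set $\gamma\subset\sigma(A)$ let
\[
 E(\gamma):=\frac1{2\pi i}\int_\Gamma R(s)\,ds,
\]
where the contour $\Gamma\subset\rho(A)$ winds once around $\gamma$ and not
around the rest of $\sigma(A)$. This projection commutes with $A$. Its range is
the finite-dimensional span of the generalized eigenvectors belonging to
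$\gamma$, and $E(\gamma)E(\gamma')=E(\gamma\cap\gamma')$.

\begin{definition}\label{def}
An operator $A$ with compact resolvent is a \emph{discrete Riesz spectral
operator with parentheses} if there are a partition of $\sigma(A)$ into finite
sets $\sigma_n$ and points $s_n\in\sigma_n$ such that $E_n:=E(\sigma_n)$ and
$A_n:=A|_{E_nX}$ have the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $(E_nX)_n$ is a \emph{Riesz basis of subspaces}: the span is dense, and
some isomorphism of $X$ maps these spaces to pairwise orthogonal ones.
\item $\sup_n\|A_n-s_n\|<\infty$.
\item The degrees of the minimal polynomials of the $A_n$ are bounded.
\end{enumerate}
If this holds with $\sigma_n=\{s_n\}$ for all $n$, then $A$ is a
\emph{discrete Riesz spectral operator}.
\end{definition}

\begin{remark}
Given (a), condition (b) says that $N:=\sum_n(A-s_n)E_n$ is bounded. If
$\sigma_n=\{s_n\}$ for all $n$, then (c) says that $N$ is nilpotent. Hence the
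notion without parentheses is that of \cite[Definition 2.2]{JKZ21}.
\end{remark}

We study the equation $\dot x=Ax$ on $X:=L^2((0,1);\C^d)$, where $A$ is the
\emph{port-Hamiltonian operator}
\begin{align*}
 Ax&:=P_1(\Ham x)'+P_0\Ham x,\\
 \D(A)&:=\{x\in X\mid \Ham x\in H^1,\ W_1(\Ham x)(1)+W_0(\Ham x)(0)=0\}.
\end{align*}

\begin{assumption}\label{ass}
$P_1,P_0,W_1,W_0\in\C^{d\times d}$, the matrix $P_1$ is Hermitian and
invertible, and $[\,W_1\ W_0\,]$ has rank $d$. The matrices $\Ham(\zeta)$ are
Hermitian and positive definite, with
$\Ham,\Ham^{-1}\in L^\infty((0,1);\C^{d\times d})$. Moreover,
$P_1\Ham=S^{-1}\Delta S$, where $\Delta$ is diagonal and $S$, $S^{-1}$, $\Delta$
are continuously differentiable on $[0,1]$.
\end{assumption}

This is the setting of \cite{JKZ21}, except that $P_0$ need not be
skew-symmetric. We always use the continuous representative of $\Ham$. The
energy norm $\langle x,\Ham x\rangle^{1/2}$ is equivalent to the $L^2$-norm, and
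it does not matter below which of the two is used. Let $Z^+(\zeta)$ and
$Z^-(\zeta)$ be the spectral subspaces of $P_1\Ham(\zeta)$ for the positive and
the negative eigenvalues.

\begin{theorem}\label{main}
For a port-Hamiltonian operator $A$ the following are equivalent.
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item $A$ is a discrete Riesz spectral operator with parentheses.
\item $A$ generates a $C_0$-group.
\item $W_1\Ham(1)Z^+(1)\oplus W_0\Ham(0)Z^-(0)
      =W_1\Ham(1)Z^-(1)\oplus W_0\Ham(0)Z^+(0)=\C^d$.
\end{enumerate}
Under these conditions the following hold as well.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The partition in 1) can be chosen with $\sup_n\dim E_nX<\infty$.
\item $\sigma(A)=\sigma_p(A)$ lies in a vertical strip. Repeated according to
algebraic multiplicity, the eigenvalues split into finitely many sequences with
a uniform gap.
\item $\omega_0(A)=s(A)$.
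\item $A$ is a discrete Riesz spectral operator if and only if
$\sup_{\mu\in\sigma(A)}\|E(\{\mu\})\|<\infty$. This is the case whenever the
distinct eigenvalues have a uniform gap.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains every assertion of \cite[Theorem 2.8]{JKZ21} except
that 2) implies 1) without parentheses. That implication is false by
Example~\ref{ex}, and (iv) says precisely when its conclusion holds. In contrast
to \cite{JKZ21}, we do not assume in advance that $A$ generates a semigroup.
\end{remark}

\section{Preliminaries on spectral projections}

We first recall the usual description of Riesz bases of subspaces.

\begin{lemma}\label{norm}
Let $(E_n)$ be bounded projections on $X$ with $E_nE_k=0$ for $n\neq k$. Then
$(E_nX)$ is a Riesz basis of subspaces if and only if
\begin{equation}\label{riesz}
 C^{-1}\|x\|^2\le\sum_n\|E_nx\|^2\le C\|x\|^2,\qquad x\in X.
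\end{equation}
\end{lemma}

\begin{proof}
If the isomorphism $J$ makes the spaces orthogonal, then
$\|Jx\|^2=\sum_n\|JE_nx\|^2$ on their span. This gives \eqref{riesz} on the
span, and by density on $X$. Conversely, under \eqref{riesz} the map
$x\mapsto(E_nx)_n$ has closed range, and the range contains all finitely
supported sequences. So it is an isomorphism onto the orthogonal sum
$\bigoplus_nE_nX$, which is therefore unitarily equivalent to $X$.
\end{proof}

The next result gives completeness and the basis property from a resolvent bound
on a grid.

\begin{proposition}\label{grid}
Let $A$ generate a $C_0$-semigroup on $X$ and have compact resolvent. Let
$a>\max\{0,\omega_0(A)\}$ and $\tau_n\in[n,n+\frac12]$, $n\in\Z$. Suppose that
\[
 G:=\{s\mid|\Re s|\ge a\}\cup\bigcup_{n\in\Z}(\R+i\tau_n)\subset\rho(A)
 \qquad\text{and}\qquad
 \|R(s)\|\le\frac{C}{1+|\Re s|},\quad s\in G.
\]
Put $\sigma_n:=\{s\in\sigma(A)\mid\tau_n<\Im s<\tau_{n+1}\}$ and
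$E_n:=E(\sigma_n)$. Then $(E_nX)$ is a Riesz basis of subspaces, and
$\sup_n\|(A-in)E_n\|<\infty$.
\end{proposition}

\begin{proof}
The boundary $\Gamma_n$ of the rectangle $[-a,a]+i[\tau_n,\tau_{n+1}]$ lies in
$G$ and has length at most $4a+3$. Hence the operators
\[
 F_{n,\mu}:=(\mu-A)E_n=\frac1{2\pi i}\int_{\Gamma_n}(\mu-s)R(s)\,ds,
 \qquad |\mu-in|\le a+1,
\]
are uniformly bounded. The choice $\mu=in$ gives the last assertion.

Now take $\mu=a+i\omega$ with $\omega\in[n,n+1]$. From
$E_n=F_{n,\mu}R(\mu)=R(\mu)F_{n,\mu}$ we get
\[
 \|E_nx\|\le C\|R(a+i\omega)x\|,\qquad \|E_n^*x\|\le C\|R(a+i\omega)^*x\|.
\]
We square, integrate over $[n,n+1]$ and sum over $n$. As
$R(a+i\omega)x=\int_0^\infty e^{-i\omega t}e^{-at}T(t)x\,dt$, and similarly for
the adjoint, Plancherel's theorem yields
\begin{equation}\label{bessel}
 \sum_n\bigl(\|E_nx\|^2+\|E_n^*x\|^2\bigr)
 \le C\int_0^\infty e^{-2at}\bigl(\|T(t)x\|^2+\|T(t)^*x\|^2\bigr)\,dt
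 \le C\|x\|^2.
\end{equation}

For the lower bound let $x\in\D(A)$, and let $k>a$ be an integer. The boundary
$\Gamma$ of $[-k,k]+i[\tau_{-k},\tau_k]$ lies in $G$ and winds around $0$, and
$|s|\ge k/2$ on $\Gamma$. Integrating the identity
$R(s)x=s^{-1}x+s^{-1}R(s)Ax$ over $\Gamma$, we find
\[
 \Bigl\|\sum_{n=-k}^{k-1}E_nx-x\Bigr\|
 \le\frac{C\|Ax\|}{k}\int_\Gamma\frac{|ds|}{1+|\Re s|}
 \le C\,\frac{1+\log k}{k}\,\|Ax\|\longrightarrow0\qquad(k\to\infty).
\]
Therefore
$\|x\|^2=\sum_n\langle E_nx,E_n^*x\rangle
\le C\|x\|\bigl(\sum_n\|E_nx\|^2\bigr)^{1/2}$. By \eqref{bessel} and density,
\eqref{riesz} holds on $X$.
\end{proof}

\section{Preliminaries on port-Hamiltonian operators}\label{sec:ph}

Write $\Delta=\diag(\lambda_1,\dots,\lambda_d)$. Since $P_1\Ham$ is similar to
the invertible Hermitian matrix $\Ham^{1/2}P_1\Ham^{1/2}$, each $\lambda_j$ is
real and has no zeros. Put $\zeta_j:=1$ if $\lambda_j>0$ and $\zeta_j:=0$ if
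$\lambda_j<0$. The incoming and outgoing boundary values of $z\in H^1$ are
\[
 \zin:=(z_j(\zeta_j))_{j=1}^d,\qquad \zout:=(z_j(1-\zeta_j))_{j=1}^d.
\]
The substitution $z=Sx$ turns $A$ into the restriction of $\fA$ to $\ker\fB$,
where
\begin{equation}\label{normal}
 \fA z:=\Delta z'+Pz,\qquad \fB z:=K\zin+Q\zout,\qquad z\in H^1.
\end{equation}
Here $P:=S(S^{-1}\Delta)'+SP_0\Ham S^{-1}$ is a bounded matrix function. The
$j$th column of $K$ is the $j$th column of $W_\zeta\Ham(\zeta)S(\zeta)^{-1}$ for
$\zeta=\zeta_j$, and the $j$th column of $Q$ is obtained in the same way with
$\zeta=1-\zeta_j$. The columns of $S^{-1}$ are eigenvectors of $P_1\Ham$, so
\[
 \ran K=W_1\Ham(1)Z^+(1)+W_0\Ham(0)Z^-(0),\qquad
 \ran Q=W_1\Ham(1)Z^-(1)+W_0\Ham(0)Z^+(0).
\]
If one of these sums equals $\C^d$, it is direct by a dimension count. Thus
\emph{condition 3) says that $K$ and $Q$ are invertible}.

Conditions 1), 2) and (i)--(iv) are invariant under similarity. From now on $A$
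therefore denotes $\fA|_{\ker\fB}$ on $X$ with the $L^2$-norm. Note that $-A$ is
again of the form \eqref{normal}, with the roles of $K$ and $Q$ interchanged.

Let $z\in H^1$, $s\in\C$ and $f:=(s-\fA)z$, so that $z'=\Delta^{-1}(sz-Pz-f)$.
Because $z^*\Delta^{-1}z$ is real, $\Im s$ drops out of
$(|z|^2)'=2\Re(z^*z')$. Hence there is a constant $c$, depending only on
$\Delta$ and $P$, such that
\begin{equation}\label{basic}
 \bigl|(|z|^2)'\bigr|\le c\,\bigl((1+|\Re s|)|z|+|f|\bigr)\,|z|
 \qquad\text{a.e.\ on }(0,1).
\end{equation}
We use this inequality twice, first to count dimensions.

\begin{lemma}\label{count}
Let $\omega\in\R$ and $r\ge0$, and let $V\subset H^1$ be a subspace on which
$\|(i\omega-\fA)z\|\le r\|z\|$. Then $\dim V\le d\,(c(1+r)+1)$.
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $k>c(1+r)$, and suppose that $z\in V$ vanishes
at $\frac1k,\frac2k,\dots,1$. On each interval $I=[\frac{l-1}k,\frac lk]$ we
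have $|z|^2\le\int_I|(|z|^2)'|$. Together with \eqref{basic} this gives
\[
 \|z\|^2\le\frac1k\int_0^1\bigl|(|z|^2)'\bigr|\,d\zeta
 \le\frac{c(1+r)}k\,\|z\|^2,
\]
so $z=0$. Thus evaluation at these $k$ points embeds $V$ into $\C^{dk}$.
\end{proof}

Secondly, let $\Psi_s$ be the fundamental matrix of $\fA z=sz$ with
$\Psi_s(0)=I$. It is entire in $s$, and \eqref{basic} and Gronwall's inequality
give
\begin{equation}\label{psi}
 \|\Psi_s(\zeta)\|,\ \|\Psi_s(\zeta)^{-1}\|\le e^{c(1+|\Re s|)},
 \qquad\zeta\in[0,1].
\end{equation}
Define the matrix $M(s)$ by $M(s)v:=\fB(\Psi_sv)$, and put $g(s):=\det M(s)$.
The function $g$ is entire and bounded on every vertical strip, and its zeros
are the eigenvalues of $A$.

\begin{lemma}\label{resolvent}
If $g(s)\ne0$, then $s\in\rho(A)$ and $R(s)$ is compact. For each $a>0$ there is
a constant $C_a$ such that $\|R(s)\|\le C_a(1+|g(s)|^{-1})$ whenever
$|\Re s|\le a$ and $g(s)\neq0$.
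\end{lemma}

\begin{proof}
The solutions of $(s-\fA)z=f$ are $z=\Psi_sv+z_f$ with $v\in\C^d$ and
\[
 z_f(\zeta):=-\Psi_s(\zeta)\int_0^\zeta
 \Psi_s(\eta)^{-1}\Delta(\eta)^{-1}f(\eta)\,d\eta .
\]
Exactly one of them satisfies $\fB z=0$, namely the one with
$v=-M(s)^{-1}\fB z_f$. The estimate follows from \eqref{psi} and Cramer's rule.
Finally, $R(s)$ maps $X$ boundedly into $H^1$, which embeds compactly into $X$.
\end{proof}

The last two lemmas treat the cases of invertible and of singular $K$.

\begin{lemma}\label{regular}
If $K$ is invertible, then $A$ generates a $C_0$-semigroup and has compact
resolvent, and $\inf_{\omega\in\R}|g(a+i\omega)|>0$ for all sufficiently large
$a$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ with $2\varepsilon\|K^{-1}Q\|^2\le1$, and let $p_j$ be the
affine function with $p_j(\zeta_j)=\varepsilon$ and $p_j(1-\zeta_j)=1$. Consider
the equivalent inner product
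$\langle z,y\rangle_p:=\sum_j\int_0^1p_j|\lambda_j|^{-1}z_j\overline{y_j}\,d\zeta$.
For $z\in H^1$, integration by parts gives
\[
 2\Re\langle\Delta z',z\rangle_p
 =\varepsilon|\zin|^2-|\zout|^2-\sum_j\sgn(\lambda_j)\int_0^1p_j'|z_j|^2\,d\zeta .
\]
Since $\zin=K^{-1}\fB z-K^{-1}Q\zout$, we have
$\varepsilon|\zin|^2-|\zout|^2\le2\varepsilon|K^{-1}\fB z|^2$. Hence, for some
$\beta\ge0$,
\begin{equation}\label{energy}
 \Re\langle\fA z,z\rangle_p\le\beta\|z\|_p^2+C|\fB z|^2,\qquad z\in H^1.
\end{equation}
Let $\Re s=a>\beta$ and $z=\Psi_sv$. Then \eqref{energy} reads
$(a-\beta)\|z\|_p^2\le C|M(s)v|^2$, while $|v|\le C_a\|z\|_p$ by \eqref{psi}.
So $M(s)^{-1}$ exists and is bounded on the line $\Re s=a$, and
$|g(s)|\ge\|M(s)^{-1}\|^{-d}$ is bounded below there.

By Lemma~\ref{resolvent}, $a\in\rho(A)$ and $R(a)$ is compact. Moreover, $A$ is
densely defined, and $A-\beta$ is dissipative for $\langle\cdot,\cdot\rangle_p$
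by \eqref{energy}. A densely defined operator with $A-\beta$ dissipative and
$a-A$ onto for some $a>\beta$ generates a $C_0$-semigroup by the Lumer--Phillips
theorem \cite[Theorem II.3.15]{EN00}.
\end{proof}

\begin{lemma}\label{singular}
If $K$ is singular, then there is a constant $C$ such that for every $s$ with
$\Re s\ge0$ some $z\in\D(A)\setminus\{0\}$ satisfies $\|(s-A)z\|\le C\|z\|$.
\end{lemma}

\begin{proof}
Choose $v\in\ker K\setminus\{0\}$ and define
\[
 y_j(\zeta):=v_j\exp\Bigl(s\int_{\zeta_j}^\zeta\frac{d\eta}{\lambda_j(\eta)}\Bigr),
 \qquad z_j(\zeta):=(1-|\zeta-\zeta_j|)\,y_j(\zeta).
\]
Then $\zin=v$ and $\zout=0$, so $0\ne z\in\D(A)$. From $\lambda_jy_j'=sy_j$ we
get $|\lambda_jz_j'-sz_j|=|\lambda_jy_j|$, and thus $\|(s-A)z\|\le C\|y\|$. As
$\Re s\ge0$, the function $|y_j|$ does not increase with the distance from
$\zeta_j$. So at least half of $\|y_j\|^2$ comes from the set
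$|\zeta-\zeta_j|\le\frac12$, on which $|z_j|\ge\frac12|y_j|$. Hence
$\|y\|^2\le8\|z\|^2$.
\end{proof}

\section{Proof of the Main Result}

\subsection{Proof of the equivalence $2)\Leftrightarrow3)$}\label{sec:23}

If $K$ is invertible, then $A$ generates a $C_0$-semigroup by
Lemma~\ref{regular}. If $A$ generates a $C_0$-semigroup, then $\|R(s)\|\to0$ as
$s\to+\infty$, so $K$ is invertible by Lemma~\ref{singular}. The same holds for
$-A$ and $Q$. This proves the equivalence, since $A$ generates a $C_0$-group
exactly when both $A$ and $-A$ generate $C_0$-semigroups
\cite[Section II.3.11]{EN00}.

\subsection{Proof of the implication $2)\Rightarrow1)$}\label{sec:21}

By Section~\ref{sec:23}, $K$ is invertible. Using Lemma~\ref{regular}, fix
$a>\max\{0,\omega_0(A),\omega_0(-A)\}$ with $\inf_\omega|g(a+i\omega)|>0$. The
standard resolvent estimate for the generators $A$ and $-A$ gives
$\|R(s)\|\le C/(1+|\Re s|)$ for $|\Re s|\ge a$. To find the horizontal lines, put
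\[
 \delta_n:=\max_{n\le\tau\le n+1/2}\ \min_{|r|\le a}|g(r+i\tau)|,\qquad n\in\Z,
\]
and let $\tau_n$ be a point at which the maximum is attained.

We claim that $\inf_n\delta_n>0$. Suppose that $\delta_{n_k}\to0$. The entire
functions $g(\cdot+in_k)$ are locally uniformly bounded. By Montel's theorem we
may assume that they converge locally uniformly to an entire function $h$, and
$h(a)\neq0$ by the choice of $a$. So $h$ has only finitely many zeros in
$[-a,a]+i[0,\frac12]$, and for some $\tau\in[0,\frac12]$ it has none on the
segment $[-a,a]+i\tau$. Then
$\liminf_k\delta_{n_k}\ge\min_{|r|\le a}|h(r+i\tau)|>0$, a contradiction.

By Lemma~\ref{resolvent}, $R(s)$ is now uniformly bounded on the segments
$[-a,a]+i\tau_n$, so Proposition~\ref{grid} applies. We discard the empty sets
$\sigma_n$ and choose $s_n\in\sigma_n$ arbitrarily. The proposition gives (a)
and $\sup_n\|A_n-in\|<\infty$. As $|s_n-in|\le a+\frac32$, this implies (b).
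Finally, Lemma~\ref{count} with $V=E_nX$ and $\omega=n$ shows that
\[
 m:=\sup_n\dim E_nX<\infty.
\]
This proves (c), and (i) as well.

\subsection{Proof of the implication $1)\Rightarrow2)$}

We use only (a) and (b). Put $b:=\sup_n\|A_n-s_n\|$, and let $\nu(r)$ be the
number of indices $n$ with $|s_n|\le r$. On the span $V$ of the corresponding
spaces $E_nX$ we have $\|Az\|\le C(r+b)\|z\|$ by \eqref{riesz}.
Lemma~\ref{count} with $\omega=0$ gives
\begin{equation}\label{linear}
 \nu(r)\le\dim V\le C(1+r).
\end{equation}

Suppose that $K$ is singular. Let $\Re s\ge0$, take $z$ from
Lemma~\ref{singular}, and put $\delta:=\inf_n|s-s_n|$. For all $n$,
\[
 \|E_n(s-A)z\|=\|(s-A_n)E_nz\|\ge(\delta-b)\|E_nz\|.
\]
By \eqref{riesz} it follows that $(\delta-b)\|z\|\le C\|(s-A)z\|\le C\|z\|$.
Hence $\delta<L$ for a constant $L$ independent of $s$. In other words, the
discs of radius $L$ around the points $s_n$ cover the right half-plane.
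Comparing areas in the half-disc of radius $r$, we obtain
\[
 \tfrac12\pi r^2\le\pi L^2\,\nu(r+L),
\]
which contradicts \eqref{linear} for large $r$. So $K$ is invertible. Since $-A$
also satisfies (a) and (b), $Q$ is invertible too. Thus 3) holds, and 2) follows
from Section~\ref{sec:23}.

\subsection{Proof of the assertions (ii)--(iv)}

We use the partition and the constants $a$ and $m$ of Section~\ref{sec:21}, and
we put $b:=\sup_n\|A_n-s_n\|$.

\emph{Assertion (ii).} The resolvent is compact, so $\sigma(A)=\sigma_p(A)$, and
this set lies in the strip $|\Re s|<a$. Label the eigenvalues in each
$\sigma_n$, repeated according to algebraic multiplicity, by distinct numbers
from $\{1,\dots,m\}$. Sort all eigenvalues by their label and by the parity of
$n$. Since $n<\Im s<n+\frac32$ on $\sigma_n$, this gives at most $2m$ sequences,
each with gap at least $\frac12$.

\emph{Assertion (iii).} An invertible operator $F$ on a $k$-dimensional Hilbert
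space satisfies $\|F^{-1}\|\le\|F\|^{k-1}/|\det F|$, because $|\det F|$ is the
product of the singular values. For $F=s-A_n$ and $\ell:=\dist(s,\sigma_n)$ we
have $\|F\|\le\ell+2b$ and $|\det F|\ge\ell^k$, where $k\le m$. Hence, for
$0<\delta\le1$,
\begin{equation}\label{block}
 \|(s-A_n)^{-1}\|\le\Bigl(\frac{1+2b}{\delta}\Bigr)^m
 \qquad\text{if }\dist(s,\sigma_n)\ge\delta.
\end{equation}
We compute $e^{tA_n}$ by Cauchy's formula along the boundary of
$[-a-1,s(A)+\delta]+i[n-1,n+3]$. By \eqref{block},
$\|e^{tA_n}\|\le C_\delta e^{(s(A)+\delta)t}$ for all $t\ge0$ and all $n$. Since
$E_nT(t)=e^{tA_n}E_n$, \eqref{riesz} gives a bound of the same form for
$\|T(t)\|$. Thus $\omega_0(A)\le s(A)$. The reverse inequality holds for every
generator.

\emph{Assertion (iv).} If $A$ is a discrete Riesz spectral operator, then the
projections $E(\{\mu\})$ are uniformly bounded by Lemma~\ref{norm}. Conversely,
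assume that they are uniformly bounded. The sum
$E_n=\sum_{\mu\in\sigma_n}E(\{\mu\})$ has at most $m$ terms, and
$E(\{\mu\})=E(\{\mu\})E_n$ for $\mu\in\sigma_n$. Therefore
\[
 m^{-1}\|E_nx\|^2\le\sum_{\mu\in\sigma_n}\|E(\{\mu\})x\|^2\le C\|E_nx\|^2 ,
\]
and Lemma~\ref{norm} gives (a) for the partition into single points. Conditions
(b) and (c) follow from $E(\{\mu\})X\subset E_nX$, $\|A_n-\mu\|\le2b$ and
$\dim E_nX\le m$.

Finally, suppose that distinct eigenvalues have distance at least $2\delta$,
where $0<\delta\le1$. For $\mu\in\sigma_n$ we have
$E(\{\mu\})=\frac1{2\pi i}\int_{|s-\mu|=\delta}(s-A_n)^{-1}E_n\,ds$, and this is
uniformly bounded by \eqref{block} and \eqref{riesz}. The proof of
Theorem~\ref{main} is complete.\qed

\section{Examples}

The first example shows that the parentheses in Theorem~\ref{main} cannot be
omitted. It realizes, within the port-Hamiltonian class, the mechanism of the
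abstract example \cite[Example 1.3]{Zw10}.

\begin{example}\label{ex}
For $\theta>0$ consider
\[
 \frac{\partial x}{\partial t}
 =\begin{bmatrix}1&0\\0&\theta\end{bmatrix}\frac{\partial x}{\partial\zeta},
 \qquad x(1,t)=Ux(0,t),\qquad U:=\begin{bmatrix}1&1\\0&1\end{bmatrix}.
\]
Here $P_1=\diag(1,\theta)$, $P_0=0$, $\Ham=I$, $W_1=I$ and $W_0=-U$. The
matrices $K=I$ and $Q=-U$ are invertible, so $A$ generates a $C_0$-group and
satisfies all hypotheses of \cite[Theorem 2.8]{JKZ21}. We have
$g(s)=(e^s-1)(e^{s/\theta}-1)$. The eigenvalues are $\mu_k=2\pi ik$ and
$\nu_l=2\pi i\theta l$ with $k,l\in\Z$, and corresponding eigenvectors are
\[
 \varphi_k(\zeta)=\begin{bmatrix}e^{\mu_k\zeta}\\0\end{bmatrix},\qquad
 \psi_l(\zeta)=\begin{bmatrix}e^{\nu_l\zeta}\\
 (e^{\nu_l}-1)\,e^{\nu_l\zeta/\theta}\end{bmatrix}.
\]
Since $e^{\mu_k}=1$, they satisfy $\|\varphi_k-\psi_l\|\le\sqrt2\,|\mu_k-\nu_l|$.

Let $\theta$ be irrational and $l\ne0$. Then $\nu_l\ne\mu_k$, so
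$E(\{\mu_k\})(\varphi_k-\psi_l)=\varphi_k$. As $\|\varphi_k\|=1$, we get
\[
 \|E(\{\mu_k\})\|\ge\frac1{2\sqrt2\,\pi\,|k-\theta l|}.
\]
By Dirichlet's approximation theorem, $|k-\theta l|$ becomes arbitrarily small.
Hence these projections are not uniformly bounded. By Lemma~\ref{norm} their
ranges, together with the other generalized eigenspaces, do not form a Riesz
basis of subspaces, and $A$ is not a discrete Riesz spectral operator.

If $\theta$ is rational, the distinct eigenvalues have a uniform gap, and $A$ is
a discrete Riesz spectral operator by (iv).
\end{example}

Dissipative boundary conditions do not prevent this behaviour.

\begin{example}
Keep $\theta$ irrational and replace $U$ by
$\begin{bsmallmatrix}e^{-1}&\varepsilon\\0&e^{-1/\theta}\end{bsmallmatrix}$. For
small $\varepsilon>0$ we have $U^*P_1U\le P_1$, so $A$ generates a group which
is contractive for $t\ge0$. The eigenvalues are $\mu_k=-1+2\pi ik$ and
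$\nu_l=-1+2\pi i\theta l$. The eigenvectors are as above, with the factor
$e^{\nu_l}-1$ replaced by $(e^{\nu_l}-e^{-1})/\varepsilon$. Again
$\|\varphi_k-\psi_l\|\le C|\mu_k-\nu_l|$, while $\|\varphi_k\|$ does not depend
on $k$. So the projections $E(\{\mu_k\})$ are not uniformly bounded.
\end{example}

\section{Closing remarks and open problems}

The matrix $P_0$ enters the proof only through the bound on $P$ in
\eqref{normal}. Theorem~\ref{main} therefore holds for every
$P_0\in L^\infty((0,1);\C^{d\times d})$. In particular, skew-symmetry of $P_0$
can be dropped, which answers a question raised in \cite[Section 7]{JKZ21}.

We leave two questions open. The proof of $1)\Rightarrow2)$ uses conditions (a)
and (b) of Definition~\ref{def}, and we do not know whether (a) alone suffices.
Furthermore, the smoothness in Assumption~\ref{ass} is needed for our derivation
of \eqref{psi}. If $\Ham$ is merely measurable, the fundamental matrix may be
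unbounded along the imaginary axis \cite{KW26}, so that case calls for a
different argument.

\end{document}
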